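\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hk}{hk}\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\lcm}{lcm}
\newcommand{\NN}{\mathrm N}\newcommand{\CC}{\mathrm C}\newcommand{\ZZ}{\mathrm Z}
\newcommand{\C}{\mathbb C}\newcommand{\UU}{\mathbb U}
\newcommand{\Fb}{\overline{\mathbb F}_p}\newcommand{\Sym}{\mathfrak S}
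\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
\newcommand{\sA}{\mathsf A}\newcommand{\cI}{\mathcal I}\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}

\title[The Alperin--McKay condition in type A]
{A short proof of the inductive Alperin--McKay condition for certain blocks
in type $\mathrm A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brough and Sp\"ath verified the inductive Alperin--McKay and blockwise Alperin
weight conditions for certain $\ell$-blocks of $\SL_n(\epsilon q)$. We give a
shorter proof, valid for all primes $\ell\nmid q(q-\epsilon)$. Multiplication by
a linear character is treated as an automorphism of the group algebra of
$\GL_n(\epsilon q)$. The usual requirements on stabilizers and extensions then
merge into one property, which passes to wreath products. We also recover the
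Alperin--McKay conjecture for these groups and primes, and the weight conjecture
for their blocks with abelian defect groups.

\smallskip\noindent\textbf{Keywords.} Alperin--McKay conjecture, Alperin weight
conjecture, inductive conditions, linear and unitary groups, wreath products.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be an $\ell$-block of a finite group $G$ with defect group $D$ and Brauer
correspondent $b$ in $\NN_G(D)$. Writing $\Irr_0$ for the characters of height
zero, the Alperin--McKay conjecture predicts
\[|\Irr_0(B)|=|\Irr_0(b)|.\]
If $D$ is abelian, Alperin's weight conjecture predicts
\[|\IBr(B)|=|\IBr(b)|.\]
Sp\"ath \cite{SpAM,SpAW} reduced both conjectures to statements on quasi-simple
groups, the inductive AM and BAW conditions.

For general linear and unitary groups the first equality is due to Michler and
Olsson \cite{MO}. For special linear and unitary groups, Cabanes and Sp\"ath
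treated the inductive McKay condition \cite{CS17} and blocks of maximal defect
\cite{CS15}. Brough and Sp\"ath \cite{BS} then dealt with the blocks in the
following theorem, of which we give a new proof. As usual $\SL_n(-q)$ and
$\GL_n(-q)$ denote the unitary groups.

\begin{thm}\label{A}
Let $q$ be a prime power, $\epsilon=\pm1$ and $\ell$ a prime not dividing
$q(q-\epsilon)$. Suppose that $\PSL_n(\epsilon q)$ is simple with universal
covering group $G=\SL_n(\epsilon q)$. Let $B_0$ be an $\ell$-block of $G$ with
defect group $D$, let $B$ be its $\GL_n(\epsilon q)$-orbit, and suppose that
$\Out(G)_B$ is abelian.
\begin{enumerate}
\item $B_0$ satisfies the inductive AM condition.
\item If $D$ is abelian, $B_0$ satisfies the inductive BAW condition.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{BS}. There $\ell=3$ is excluded, and part (b)
requires the centralizer of $D$ to be a $d$-split Levi subgroup. Using \cite{BS}
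as an input, Ruhstorfer \cite{Ru} later obtained the inductive AM condition for
all blocks of type $\mathrm A$ when $\ell\ge5$. Feng, Li and Zhang \cite{FLZ}
obtained the inductive BAW condition for all blocks of this type, by way of the
classification of weights and Morita equivalences. We neither use nor reprove
these two extensions.

The longest part of \cite{BS} is the Clifford theory of normalizers of $d$-split
Levi subgroups in $\SL_n(\epsilon q)$. It rests on extension maps and characters
of relative Weyl groups, as does the recent work \cite{PS}. We stay instead in
$\wt G=\GL_n(\epsilon q)$, where the local subgroup is a direct product of wreath
products. The linear characters of $\wt G/G$ and the field and graph
automorphisms form a group $H$. Its action on $\Irr(\wt G)$ is familiar from the
papers cited. Here we use that $H$ acts on the \emph{algebra} $\C\wt G$.

\begin{thm}\label{B}
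Let $\wt M\le\wt G$ and $H$ be as in Section~\ref{local}, and let $\wt X$ be
$\wt G$ or $\wt M$. Every simple $\C\wt X$-module $V$ extends to
$\C\wt X\rtimes H_V$.
\end{thm}

For $\wt G$ this restates the theorem of Cabanes and Sp\"ath on characters of
$\SL_n(\epsilon q)$, which is also an input to \cite{BS}. In this form it passes
to $\wt M$ by three elementary lemmas. Characters of $G$ and of $\wt M\cap G$,
together with their extensions, then arise as spaces of fixed vectors. Since
$\Out(G)_B$ is abelian, the requirements on blocks of intermediate groups can be
met afterwards by a single twist.

The same character labels give the other main result of \cite{BS}, again with
$\ell=3$ allowed.

\begin{thm}\label{C}
Let $G=\SL_n(\epsilon q)$ and $\ell\nmid q(q-\epsilon)$.
\begin{enumerate}
\item Every $\ell$-block of $G$ satisfies the Alperin--McKay conjecture.
\item Every $\ell$-block of $G$ with abelian defect groups satisfies Alperin's
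weight conjecture.
\end{enumerate}
\end{thm}

Besides standard facts and the classical description of $\Irr(\wt G)$, we quote
three theorems on groups of Lie type: the theorem of Cabanes and Sp\"ath just
mentioned, the description of the blocks of $\wt G$ by Fong, Srinivasan and
Brou\'e, and, for the parts (b), the unitriangularity of decomposition matrices.
They are stated as Theorems \ref{CS}, \ref{FS} and \ref{unitri}. No result of
\cite{BS} is used. Nor do we need $d$-Harish-Chandra theory, equivalences of block
algebras or inertial blocks. The overall plan of comparing $\wt G$ with a local
subgroup and then descending to $G$ is that of \cite{CS17,CS15,BS}, and the
counting of partitions follows \cite{MO}.

Section~\ref{cond} recalls the inductive conditions and proves two lemmas on
blocks. Section~\ref{local} introduces the groups, and Section~\ref{cliff} proves
Theorem~\ref{B}. Section~\ref{blocks} matches the height zero characters of
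$\wt G$ and $\wt M$. Theorems \ref{A} and \ref{C} follow in Section~\ref{main}.

\section{The inductive conditions}\label{cond}

We use \cite{Na} for block theory. Let $k$ be the algebraically closed residue
field of characteristic $\ell$. We write $\bl(\chi)$ for the block of $\chi$,
$\chi_J$ for its restriction to a subgroup $J$, and $\chi^\circ$ for its
restriction to $\ell$-regular elements. A block $b$ has idempotent $1_b$ and
central character $\omega_b$ over $k$. If $R$ is an $\ell$-subgroup of $J$ and $b$
is a block of $\NN_J(R)$, then $\omega_{b^J}=\omega_b\circ\Br_R$, where $\Br_R$ is
the Brauer homomorphism \cite[4.14]{Na}.

\subsection{The conditions for one block}
Let $G$ be the universal covering group of a non-abelian simple group, with
$\ell\nmid|\ZZ(G)|$. Let $B_0$ be a block of $G$ with defect group $D\ne1$. (For
$D=1$ there is nothing to verify.) The following is the condition of
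\cite[Definition 7.2]{SpAM}, in the blockwise form of \cite[Definition 2.1]{BS}.

\begin{df}\label{AM}
The \emph{inductive AM condition} for $B_0$ asks for an $\Aut(G)_{B_0,D}$-stable
group $M$ with $\NN_G(D)\le M<G$ and an $\Aut(G)_{B_0,D}$-equivariant bijection
$\Omega\colon\Irr_0(B_0)\to\Irr_0(b_0)$, where $b_0$ is the Brauer correspondent
of $B_0$ in $M$, with the following property. Each $\chi$ lies over the same
character of $\ZZ(G)$ as $\psi=\Omega(\chi)$. With bars denoting images modulo
$\ZZ(G)\cap\ker\chi$, there is a finite group $A\trianglerighteq\ol G$ such that
\begin{enumerate}[label=(\roman*)]
\item $\CC_A(\ol G)=\ZZ(A)$, and $A/\ZZ(A)\cong\Aut(G)_\chi$ naturally;
\item $\chi$ and $\psi$ have extensions $\wh\chi$ to $A$ and $\wh\psi$ to
$\ol M\NN_A(\ol D)$;
\item $\wh\chi$ and $\wh\psi$ lie over the same character of $\ZZ(A)$;
\item $\bl(\wh\psi_{\ol M\NN_J(\ol D)})^J=\bl(\wh\chi_J)$ whenever
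$\ol G\le J\le A$.
\end{enumerate}
\end{df}

Suppose that $D$ is abelian and $M=\NN_G(D)$. Up to conjugacy the weights of $B_0$
are the pairs $(D,\psi)$ with $\psi$ in
\[\mathcal W=\{\psi\in\Irr(b_0)\mid D\le\ker\psi\}.\]
These characters have defect zero on $M/D$, and $\psi\mapsto\psi^\circ$ is a
bijection onto $\IBr(b_0)$. The \emph{inductive BAW condition} \cite{SpAW,KS16}
then asks for an $\Aut(G)_{B_0,D}$-equivariant bijection $\varphi\mapsto\psi$ from
$\IBr(B_0)$ to $\mathcal W$ such that (i)--(iv) hold for the Brauer characters
$\varphi$ and $\psi^\circ$, with $\ell\nmid|\ZZ(A)|$.

\subsection{Blocks of intermediate groups}
The next lemma is a simple instance of the theory of Dade \cite{Da}, Murai
\cite{Mu} and Koshitani--Sp\"ath \cite{KS15}. It has a direct proof.

\begin{lm}\label{twist}
Let $G\trianglelefteq A$ be finite groups, $K=\CC_A(G)$, and $R\le G$ an
$\ell$-subgroup. Let $\wh\chi\in\Irr(A)$ and $\wh\psi\in\Irr(\NN_A(R))$ restrict to
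irreducible characters $\chi$ of $G$ and $\psi$ of $\NN_G(R)$, with
$\bl(\psi)^G=\bl(\chi)$. Suppose that $A/GK$ is abelian and that $\wh\chi$ and
$\wh\psi$ lie over the same linear character of $K$. After multiplying $\wh\psi$
by a suitable linear character of $A/GK$, we have
\[\bl(\wh\psi_{\NN_J(R)})^J=\bl(\wh\chi_J)\qquad\text{for all }G\le J\le A.\]
\end{lm}

\begin{proof}
The algebra $\mathcal C=(kA)^G$ has a basis of $G$-class sums. It is graded by
$A/G$, with identity component $\ZZ(kG)$. By Schur's lemma each $G$-class sum acts
as a scalar in a representation affording $\wh\chi$, and this scalar is an
algebraic integer. Reduction gives an algebra homomorphism
$\omega\colon\mathcal C\to k$. In the same way $\wh\psi$ gives a homomorphism on
$(k\NN_A(R))^{\NN_G(R)}$. Let $\omega'\colon\mathcal C\to k$ be its composite with
$\Br_R$. By assumption $\omega$ and $\omega'$ agree on $\ZZ(kG)$ and on $K$.

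Put $j=|A:G|$. If $c$ is homogeneous, then $c^j\in\ZZ(kG)$, so
$\omega(c)^j=\omega'(c)^j$. Thus $\omega$ and $\omega'$ vanish on the same
homogeneous elements. The degrees of the other homogeneous elements form a
subgroup $A_0/G$, and $K\le A_0$. If $c,c'$ are two such elements of equal degree,
then $c^{j-1}c'\in\ZZ(kG)$, whence $\omega(c)/\omega'(c)=\omega(c')/\omega'(c')$.
This ratio is therefore a homomorphism $A_0/GK\to k^\times$. Extend it to the
abelian group $A/GK$, lift it to $\C^\times$, and multiply $\wh\psi$ by the result.
Now $\omega=\omega'$. Restriction to $\ZZ(kJ)\subseteq\mathcal C$ gives the claim.
\end{proof}

\subsection{Passing to Brauer characters}
The following is \cite[Theorem 1.2]{KS16}. We include the argument.

\begin{lm}\label{BAW}
Suppose that $D$ is abelian and that Definition~\ref{AM} is satisfied with
$M=\NN_G(D)$. If the rows of the decomposition matrix of $B_0$ indexed by
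$\Omega^{-1}(\mathcal W)$ form a square unitriangular matrix in some ordering,
then $B_0$ satisfies the inductive BAW condition.
\end{lm}

\begin{proof}
A unitriangular matrix admits only one matching of rows with columns through
non-zero entries. Hence this matching $\chi\mapsto\varphi$ is
$\Aut(G)_{B_0}$-equivariant. Take $A,\wh\chi,\wh\psi$ from Definition~\ref{AM}.
As $\varphi$ is $A$-invariant and occurs once in $\chi^\circ$, a constituent
$\wh\varphi$ of $\wh\chi^\circ$ lying over $\varphi$ extends $\varphi$. Then
$\bl(\wh\varphi_J)=\bl(\wh\chi_J)$ for all $J$, so $\wh\varphi$ and
$\wh\psi^\circ$ satisfy (i)--(iv). Finally factor out the Sylow $\ell$-subgroup of
$\ZZ(A)$. It meets $\ol G$ trivially and lies in the kernels of both Brauer
characters, and factoring out a central $\ell$-subgroup respects blocks and block
induction.
\end{proof}

\section{Local subgroups in type $\mathrm A_{n-1}$}\label{local}

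\subsection{Groups and automorphisms}
Let $q=p^s$ with $p$ prime, put $Q=\epsilon q$, and assume $\ell\nmid q(Q-1)$. In
particular $\ell$ is odd. Let $\nu$ be the $\ell$-adic valuation, $e$ the order of
$Q$ modulo $\ell$, and $a=\nu(Q^e-1)$. Then $\ell\nmid e$, and
\begin{equation}\label{val}
\nu(Q^j-1)=a+\nu(j)\ \text{ if }e\mid j,\qquad \nu(Q^j-1)=0\ \text{ otherwise.}
\end{equation}

On invertible matrices over $\Fb$, let $F_p$ raise entries to the $p$-th power and
let $\gamma$ be the inverse transpose. Put $F=\gamma^{(1-\epsilon)/2}F_p^s$ and
$\GL_m(Q^r)=\GL_m(\Fb)^{F^r}$. We write $U_j=\GL_1(Q^j)$ and $U=U_1$. Thus $U$ is a
cyclic $\ell'$-group.

As in \cite{CS17} we twist $F$. For a signed permutation matrix $v$ of determinant
$1$, set
\[\wt G=\{g\in\GL_n(\Fb)\mid vF(g)v^{-1}=g\},\qquad G=\wt G\cap\SL_n(\Fb).\]
By Lang's theorem $\wt G$ is conjugate to $\GL_n(Q)$. The determinant identifies
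$\wt G/G$ with $U$. Let $E=\langle F_p\rangle\times\langle\gamma\rangle$, with
factors of orders $2s\cdot n!$ and $2$. It acts on $\GL_m(Q^r)$ for $r\le n$.
It fixes all signed permutation matrices, and acts on $\wt G$ as well. Put
\[\Lambda=\Irr(U),\qquad H=\Lambda\rtimes E.\]
Let $X$ be a finite $E$-stable matrix group with $\det X\le U$. Then $H$ acts on
$\C X$ by algebra automorphisms: $E$ acts through $X$, and $\lambda\in\Lambda$
acts by
\begin{equation}\label{act}
g\longmapsto\lambda(\det g)^{-1}g\qquad(g\in X).
\end{equation}
On $\Irr(X)$ this gives
$(\lambda\sigma)\chi=(\lambda\circ\det)\cdot(\chi\circ\sigma^{-1})$ for
$\sigma\in E$.

\subsection{The subgroups $R$ and $\wt M$}\label{RM}
Let $f\le n$ be a multiple of $e$. Write $f=mr$ with $r=e\ell^{\nu(f)}$, so that
$\ell\nmid m$. Let $v_f$ be the $r\times r$ block matrix with $I_m$ in the
positions $(i+1,i)$, with $(-1)^{r-1}I_m$ in position $(1,r)$, and zero elsewhere.
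Then $\det v_f=1$ and $v_f^r=\pm I_f$. Define
\[L_f=\{\diag(g,F(g),\dots,F^{r-1}(g))\mid g\in\GL_m(Q^r)\},\qquad
X_f=L_f\langle v_f\rangle.\]
We identify $L_f$ with $\GL_m(Q^r)$. Then $v_f$ acts on $L_f$ as $F^{-1}$, and
$X_f/L_f$ is cyclic of order $r$. The determinant of the $f\times f$ matrix is the
image of $\det g$ under the surjective norm map $U_r\to U$.

Let $Z_f$ be the Sylow $\ell$-subgroup of $\ZZ(L_f)=U_r$, of order
$\ell^{a+\nu(f)}$. Let $L_f^\circ$ consist of the $g\in\GL_m(Q^r)$ whose
determinant has $\ell'$-order, and put $X_f^\circ=L_f^\circ\langle v_f\rangle$.
Since $\ell\nmid m$,
\[L_f=Z_f\times L_f^\circ,\qquad X_f=Z_f\rtimes X_f^\circ.\]

Given a decomposition $n=n_0+\sum_f fw_f$ with $n_0<n$, let $v$ be block diagonal
with one block $I_{n_0}$ and $w_f$ blocks $v_f$ for each $f$. Then $\wt G$ contains
the $E$-stable subgroups
\[R=\prod_fZ_f^{w_f},\qquad \wt L=\GL_{n_0}(Q)\times\prod_fL_f^{w_f},\qquad
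\wt M=\GL_{n_0}(Q)\times\prod_fX_f\wr\Sym_{w_f},\]
where $\Sym_{w_f}$ consists of block permutation matrices. Put $M=\wt M\cap G$.

\begin{lm}\label{norm}
We have $\CC_{\wt G}(R)=\wt L$ and $\NN_{\wt G}(R)=\wt M$. Let $D=R\rtimes P$ with
$P$ an $\ell$-subgroup of $\prod_f\Sym_{w_f}$. Then $D\le G$, every abelian normal
subgroup of $D$ lies in $R$, and $\wt G=G\,\CC_{\wt G}(D)$.
\end{lm}

\begin{proof}
By \eqref{val}, $Q$ has order $r$ modulo $|Z_f|$. So the non-trivial weights of
$R$ on $\Fb^{\,n}$ form one orbit $\{\alpha,\alpha^Q,\dots,\alpha^{Q^{r-1}}\}$ of
length $r$ for each factor $Z_f$, and their weight spaces are the coordinate blocks
of size $m$. This gives the centralizer. An element normalizing $R$ permutes the
weights and commutes with $\alpha\mapsto\alpha^Q$. It therefore permutes these
orbits, preserving $f$ and the cyclic order. All such permutations are realized in
$\wt M$, which gives the normalizer.

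We have $D\le G$ since $\ell\nmid|U|$. An element $x\in D\setminus R$ moves some
factor $Z_f$ in a cycle of length at least $3$. For a generator $y$ of that factor
we get $[[y,x],x]\ne1$, so $x$ lies in no abelian normal subgroup. Finally, embed
$L_f$ diagonally along one $P$-orbit of factors, of length $\ell^\beta$. This
subgroup centralizes $D$, and its determinants fill $U^{\ell^\beta}=U$.
\end{proof}

\section{Clifford theory on the group algebra}\label{cliff}

\subsection{Two general lemmas}
In this subsection $H$ is any finite group. An \emph{$H$-algebra} is a
finite-dimensional semisimple $\C$-algebra $\sA$ on which $H$ acts by algebra
automorphisms. Then $H$ permutes the simple modules $V_i$ $(i\in I)$, and there are
linear isomorphisms
\begin{equation}\label{rho}
\rho(h)\colon V_i\to V_{hi}\quad\text{with}\quad
\rho(h)\,x=h(x)\,\rho(h)\qquad(x\in\sA),
\end{equation}
each unique up to a scalar.

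\begin{df}
An $H$-algebra $\sA$ is \emph{unobstructed} if each $V_i$ extends to
$\sA\rtimes H_i$.
\end{df}

Equivalently, the maps \eqref{rho} can be chosen with
$\rho(hh')=\rho(h)\rho(h')$. To see this, induce one extension for each $H$-orbit
to $\sA\rtimes H$. The property is inherited by tensor products, by quotients
modulo $H$-stable ideals, and by pullback along a homomorphism $H'\to H$.

\begin{lm}\label{cyc}
Let $C$ be a finite abelian group and $\sA$ an unobstructed $(H\times C)$-algebra.
Then $\sA\rtimes C$, with $H$ fixing $C$, is an unobstructed $H$-algebra. An element
of $H$ fixes a simple $(\sA\rtimes C)$-module as soon as it stabilizes the set of
its simple $\sA$-constituents.
\end{lm}

\begin{proof}
Let $V$ be a simple $\sA$-module, $S=(H\times C)_V$, and $\wh V$ an extension of $V$
to $\sA\rtimes S$. Then $SC=H'\times C$, where $H'$ is the stabilizer in $H$ of the
$C$-orbit of $V$. View $\alpha\in\Irr(C)$ as a character of $H\times C$, and induce
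$\wh V\otimes\alpha$ to $\sA\rtimes SC$. The restriction of this module to
$\sA\rtimes C$ is induced from $\wh V\otimes\alpha$ on $\sA\rtimes C_V$. By Clifford
theory these restrictions are exactly the simple $(\sA\rtimes C)$-modules over $V$.
So each of them is fixed by $H'$ and extends to $(\sA\rtimes C)\rtimes H'$.
\end{proof}

Let $H$ act on $\sA\wr\Sym_w=\sA^{\otimes w}\rtimes\Sym_w$ diagonally, fixing
$\Sym_w$. The simple modules of this algebra are indexed by the maps $\pi$ from $I$
to partitions with $\sum_i|\pi(i)|=w$; see \cite[Chapter 4]{JK}. Written out, the
usual induced module is
\begin{equation}\label{Vpi}
V_\pi=\bigoplus_{\mathbf i}\Bigl(V_{i_1}\otimes\dots\otimes V_{i_w}\otimes
\bigotimes_JS^{\pi(i_J)}[J]\Bigr).
\end{equation}
Here $\mathbf i\colon\{1,\dots,w\}\to I$ runs over the maps taking each value $i$
exactly $|\pi(i)|$ times, $J$ runs over the non-empty fibres of $\mathbf i$, and
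$i_J$ is the value on $J$. The space $S^\alpha[J]$ is the Specht module on the set
$J$, namely $\C[\mathrm{Bij}(\{1,\dots,|J|\},J)]\otimes_{\C\Sym_{|J|}}S^\alpha$. The
group $\Sym_w$ moves both the tensor positions and the sets $J$. With $\hk\alpha$
the product of the hook lengths of $\alpha$,
\begin{equation}\label{dim}
\dim V_\pi=w!\prod_i\frac{(\dim V_i)^{|\pi(i)|}}{\hk\pi(i)}.
\end{equation}

\begin{lm}\label{wr}
An element $h\in H$ sends the class of $V_\pi$ to that of $V_{\pi\circ h^{-1}}$. If
$\sA$ is unobstructed, so is $\sA\wr\Sym_w$.
\end{lm}

\begin{proof}
The summand $\mathbf i$ of $V_\pi$ and the summand $h\circ\mathbf i$ of
$V_{\pi\circ h^{-1}}$ have the same fibres and the same Specht factors. Map the
first to the second by $\rho(h)^{\otimes w}\otimes\mathrm{id}$. The resulting maps
commute with $\Sym_w$ and satisfy \eqref{rho}. They are multiplicative in $h$ if
the $\rho(h)$ are.
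\end{proof}

\subsection{The group $\wt G$}
We return to $H=\Lambda\rtimes E$. In this subsection $n$, $Q$ and $v$ are
arbitrary, and $E$ may be any finite abelian group generated by two elements acting
on $\wt G$ as $F_p$ and $\gamma$.

\begin{thm}[Cabanes--Sp\"ath {\cite[Theorem 4.1]{CS17}}]\label{CS}
Every $\wt G$-orbit $\mathcal O$ on $\Irr(G)$ contains a character that extends to
$G\rtimes E_{\mathcal O}$.
\end{thm}

The theorem is trivial for $n=1$. For $n\ge2$ it is stated in \cite{CS17} for one
choice of $v$ and $E$, but these choices do not matter. First, $E$ can be exchanged
for the free abelian group $E_\infty$ on $F_p$ and $\gamma$. Indeed the kernel of
$E_\infty\to E$ acts by scalars in any extension, and a linear character of
$E_\infty$ removes them. Second, put $\bG=\SL_n(\Fb)$. The statement involves only
$G$, $\wt G$ and $G\rtimes E_\infty$. These are the centralizers of $vF$ in $\bG$,
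$\GL_n(\Fb)$ and $\bG\rtimes E_\infty$, and all elements of the coset $\bG F$ are
$\bG$-conjugate by Lang's theorem. The graph automorphism of \cite{CS17} is
$v_0\gamma$ with $v_0\in\bG$ a signed permutation matrix. Using it changes neither
this coset nor the group $\bG\rtimes E_\infty$.

\begin{prop}\label{glob}
The $H$-algebra $\C\wt G$ is unobstructed.
\end{prop}

\begin{proof}
Let $V$ be a simple module. Since $\wt G/G$ is cyclic, its restriction to $G$ is
multiplicity free, with constituents forming an orbit $\mathcal O$. Let
$V_0\subseteq V$ be a constituent given by Theorem~\ref{CS}, and fix its extension
to $G\rtimes E_{\mathcal O}$. An element $h=\lambda\sigma\in H_V$ acts on $G$ as
$\sigma$. Hence $\sigma\in E_{\mathcal O}$, and $\rho(h)$ preserves $V_0$. Scale
$\rho(h)$ so that it acts on $V_0$ as $\sigma$ does. Then $\rho(hh')$ and
$\rho(h)\rho(h')$ are proportional and agree on $V_0$, so they are equal.
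\end{proof}

\subsection{The group $\wt M$}
Block permutation matrices can have determinant $-1$, and then $H$ does not fix
them. Inside the group algebra this can be repaired by a variant of the Koszul sign
rule.

\begin{lm}\label{sign}
Let $X\le\GL_f(\Fb)$ be a finite $E$-stable group with $-I_f\in X$ and
$\det X\le U$, and let $X\wr\Sym_w\le\GL_{fw}(\Fb)$. There is an isomorphism of
$H$-algebras $(\C X)\wr\Sym_w\to\C[X\wr\Sym_w]$ which is the identity on $\C[X^w]$.
\end{lm}

\begin{proof}
Let $z_j$ be the group element $-I_f$ in the $j$-th factor of $X^w$, and let $\tau_j$
be the block permutation matrix of $(j,j+1)$. Both have determinant $(-1)^f$. With
$\mathrm i=\sqrt{-1}$, put
\[u_{jj'}=\tfrac12\bigl((1+\mathrm i)z_j+(1-\mathrm i)z_{j'}\bigr),\qquad
\tau_j'=u_{j,j+1}\tau_j .\]
The $u_{jj'}$ are central in $\C[X^w]$, and $u_{jj'}u_{j'j}=1$. Hence
$\tau_j'^{\,2}=1$, and $\tau'_j$ acts on $X^w$ as $\tau_j$ does. Distant $\tau_j'$
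commute, and
\[\tau_j'\tau_{j+1}'\tau_j'
=u_{j,j+1}u_{j,j+2}u_{j+1,j+2}\,\tau_j\tau_{j+1}\tau_j
=\tau_{j+1}'\tau_j'\tau_{j+1}'.\]
So $(j,j+1)\mapsto\tau_j'$ defines an algebra homomorphism. It is surjective, hence
bijective. Each $\tau'_j$ is a linear combination of signed permutation matrices of
determinant $1$, and is therefore fixed by $H$.
\end{proof}

\begin{prop}\label{base}
The $H$-algebra $\C X_f$ is unobstructed. An element of $H$ fixes
$\phi\in\Irr(X_f)$ as soon as it stabilizes the set of constituents of $\phi_{L_f}$.
\end{prop}

\begin{proof}
By Proposition~\ref{glob} for $\GL_m(Q^r)$, the algebra $\C L_f$ is unobstructed for
$\Irr(U_r)\rtimes E$. The norm map embeds $H$ in this group, compatibly with the
actions, and $F$ centralizes $H$. Let $C$ be cyclic of order $2s\cdot n!$, with
generator acting as $F^{-1}$. By pullback $\C L_f$ is an unobstructed
$(H\times C)$-algebra. Sending the generator to the $H$-fixed element $v_f$ makes
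$\C X_f$ a quotient of the $H$-algebra $\C L_f\rtimes C$. Apply Lemma~\ref{cyc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $\wt G$ this is Proposition~\ref{glob}. Lemma~\ref{sign} gives an isomorphism of
$H$-algebras
\begin{equation}\label{iso}
\C\wt M\cong\C\GL_{n_0}(Q)\otimes\bigotimes_f(\C X_f)\wr\Sym_{w_f}.
\end{equation}
Each factor is unobstructed by Propositions \ref{glob} and \ref{base} and
Lemma~\ref{wr}.
\end{proof}

\section{Blocks and height zero characters}\label{blocks}

\subsection{Character labels}
Let $\Theta$ be the direct limit of the groups $\Irr(U_j)$ along the norm maps. Thus
$\Irr(U_j)=\{\eta\in\Theta\mid\eta^{Q^j}=\eta\}$. Let $\mathcal F$ be the set of
orbits $\Delta$ of $\eta\mapsto\eta^Q$ of length $d_\Delta\le n$. The group $H$ acts
on $\mathcal F$, with $\Lambda$ acting by multiplication and $\sigma\in E$ by
$\eta\mapsto\eta\circ\sigma^{-1}$. Let $\zeta_\Delta$ be the restriction to $U$ of any
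$\eta\in\Delta$, viewed as a character of $U_{d_\Delta}$. For a character $\chi$ of a
group $X$, put $\dft\chi=\nu(|X|/\chi(1))$.

The irreducible characters $\chi_\mu$ of $\wt G$ are labelled by the maps $\mu$ from
$\mathcal F$ to partitions with $\sum d_\Delta|\mu(\Delta)|=n$. We need the following
standard properties; see \cite{LS}, \cite[\S1]{FS} and \cite[\S8]{CS17}.
\begin{itemize}
\item $h\chi_\mu=\chi_{\mu\circ h^{-1}}$ for $h\in H$.
\item $\chi_\mu$ lies over the character $\prod_\Delta\zeta_\Delta^{|\mu(\Delta)|}$ of
$\ZZ(\wt G)=U$.
\item $\dft\chi_\mu=\sum_\Delta\sum_j\nu(Q^{jd_\Delta}-1)$, where $j$ runs over the
hook lengths of $\mu(\Delta)$.
\end{itemize}
The same applies to $\GL_m(Q^r)$, with $Q^r$ in place of $Q$.

Put $f_\Delta=\lcm(d_\Delta,e)$ and $e_\Delta=f_\Delta/d_\Delta$, and let
\[\cI=\{(\Delta,i)\mid\Delta\in\mathcal F,\ 1\le i\le e_\Delta\},\qquad
h(\Delta,i)=(h\Delta,i).\]
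Replace $\mu(\Delta)$ by its $e_\Delta$-core $\kappa(\Delta)$ and its
$e_\Delta$-quotient $(\pi(\Delta,i))_i$, and write $\chi_\mu=\chi_{\kappa,\pi}$. For
$x=(\Delta,i)$ put $f_x=f_\Delta$. The hook lengths divisible by $e_\Delta$ are
$e_\Delta$ times those of the quotient. So \eqref{val} gives
\begin{equation}\label{defect}
\dft\chi_{\kappa,\pi}=\sum_{x\in\cI}\Bigl(|\pi(x)|\,(a+\nu(f_x))+\nu(\hk\pi(x))\Bigr).
\end{equation}

The letter $\Gamma$ is reserved for orbits of $\ell'$-elements. For $x=(\Delta,i)$ let
$\Gamma(x)$ be the orbit of the $\ell'$-parts of the elements of $\Delta$. If
$\Delta\ne\Gamma(x)$, then $d_\Delta=\lcm(d_{\Gamma(x)},e\ell^j)$ for some $j$. So in
all cases $f_x/f_{\Gamma(x)}$ is a power of $\ell$, and $\kappa$ is supported on orbits
of $\ell'$-elements. Set
\[\cI_\Gamma=\{x\mid\Gamma(x)=\Gamma,\ f_x=f_\Gamma\}.\]

Let $\eta\in\Delta$ and $f=f_\Delta=mr\le n$, with $m,r$ as in \S\ref{RM}. Since
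$\lcm(d_\Delta,r)=f$, the orbit of $\eta$ under $Q^r$-th powers has length $m$. Let
$\theta_\eta\in\Irr(L_f)$ have the partition $(1)$ on this orbit. Up to sign it is the
Deligne--Lusztig character of $\eta\in\Irr(U_f)$, and $\dft\theta_\eta=a+\nu(f)$.

\begin{thm}[Fong--Srinivasan {\cite[(3C), (5D), (7A)]{FS}}, Brou\'e
{\cite[\S3]{Br}}]\label{FS}
Two characters $\chi_{\kappa,\pi}$ lie in the same block of $\wt G$ if and only if they
have the same $\kappa$ and the same integers
\[w_\Gamma=\sum_{\Gamma(x)=\Gamma}\frac{f_x}{f_\Gamma}\,|\pi(x)|.\]
Let $\wt B$ be a block with these invariants, not all $w_\Gamma$ being zero. Form the
groups of \S\ref{RM} for $n_0=\sum d_\Gamma|\kappa(\Gamma)|$ and
$w_f=\sum_{f_\Gamma=f}w_\Gamma$.
\begin{enumerate}
\item If $P$ is a Sylow $\ell$-subgroup of $\prod_\Gamma\Sym_{w_\Gamma}$, then
$D=R\rtimes P$ is a defect group of $\wt B$.
\item Choose $\xi_\Gamma\in\Gamma$, and let $c$ be the block of $\wt L=\CC_{\wt G}(R)$
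containing $\chi_\kappa\otimes\bigotimes_\Gamma\theta_{\xi_\Gamma}^{\otimes w_\Gamma}$.
Then $c^{\wt G}=\wt B$.
\end{enumerate}
If all $w_\Gamma$ are zero, the block has defect zero.
\end{thm}

We keep this notation from now on.

\subsection{A bijection between characters of $\wt G$ and $\wt M$}
Let $f=f_\Delta\le n$. The characters $\theta_\eta$ with $\eta\in\Delta$ form one
$X_f$-orbit of length $d_\Delta/m=r/e_\Delta$. As $X_f/L_f$ is cyclic of order $r$,
exactly $e_\Delta$ irreducible characters of $X_f$ lie over them. Each has defect
$a+\nu(f)$ and lies over the character $\zeta_\Delta^{e_\Delta}$ of the scalar matrices
$U$. By Proposition~\ref{base} each is fixed by $H_\Delta$. We can therefore name them
$\phi_{(\Delta,i)}$ in such a way that $h\phi_x=\phi_{hx}$ for all $h\in H$.

Consider the labels $(\kappa,\pi)$ with $\sum d_\Gamma|\kappa(\Gamma)|=n_0$ and
$\sum_{f_x=f}|\pi(x)|=w_f$ for all $f$. Using \eqref{iso} and \eqref{Vpi}, let
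$\psi_{\kappa,\pi}\in\Irr(\wt M)$ be the product of $\chi_\kappa$ with the characters of
the wreath products that assign $\pi(x)$ to $\phi_x$. The map
\[\wt\Omega\colon\chi_{\kappa,\pi}\longmapsto\psi_{\kappa,\pi}\]
is injective, and it is $H$-equivariant by Lemma~\ref{wr}. It preserves defects by
\eqref{dim} and \eqref{defect}. It preserves the underlying character of $\ZZ(\wt G)$,
because $|\mu(\Delta)|=|\kappa(\Delta)|+e_\Delta\sum_i|\pi(\Delta,i)|$.

Let $\cP$ be the set of maps $\pi$ supported on $\bigcup\cI_\Gamma$ with
$\sum_{x\in\cI_\Gamma}|\pi(x)|=w_\Gamma$ for all $\Gamma$.

\begin{prop}\label{bij}
\begin{enumerate}
\item $\Irr_0(\wt B)$ consists of the $\chi_{\kappa,\pi}$ with $\pi\in\cP$ and
\[\sum_{x\in\cI_\Gamma}\nu(\hk\pi(x))=\nu(w_\Gamma!)\qquad\text{for all }\Gamma.\]
\item The block $\wt b=c^{\wt M}$ is the Brauer correspondent of $\wt B$ in $\wt M$, and
$\wt\Omega(\Irr_0(\wt B))=\Irr_0(\wt b)$.
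\item If $D$ is abelian, then $D=R$ and $\Irr_0(\wt B)=\Irr(\wt B)$. In this case
$\wt\Omega(\chi_\mu)$ is trivial on $D$ if and only if $\mu$ is supported on orbits of
$\ell'$-elements.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $a_\Gamma=a+\nu(f_\Gamma)\ge1$. If $\Gamma(x)=\Gamma$ and $f_x=f_\Gamma\ell^j$,
then
\[a+\nu(f_x)=a_\Gamma+j\le a_\Gamma\ell^j,\]
with equality only for $j=0$, as $\ell\ge3$. Also $\prod_{\Gamma(x)=\Gamma}\hk\pi(x)$
divides $\prod_{\Gamma(x)=\Gamma}|\pi(x)|!$, which divides $w_\Gamma!$. So
\eqref{defect} is at most $\sum_\Gamma(a_\Gamma w_\Gamma+\nu(w_\Gamma!))=\nu(|D|)$, with
equality exactly in the stated cases.

(b) Let $\xi=\xi_\Gamma$ and $f=f_\Gamma$. The character $\theta_\xi$ is trivial on $Z_f$
and has defect zero on $L_f^\circ$. Hence its block consists of the $\theta_{\xi u}$ with
$u\in\Irr(U_r)$ of $\ell$-power order. Since $\nu(Q^r-1)=\nu(Q^f-1)$, the characters of
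$X_f$ over this block are precisely the $\phi_x$ with $x\in\cI_\Gamma$. Moreover
$\chi_\kappa$ has defect zero. As $R\trianglelefteq\wt M$ and $\CC_{\wt M}(R)=\wt L$, the
block $\wt b$ is the only one covering $c$. Therefore
\[\Irr(\wt b)=\{\psi_{\kappa,\pi}\mid\pi\in\cP\}.\]
Now $\wt\Omega$ preserves defects. By (a), $\wt b$ and $\wt B$ have the same defect, and
their height zero characters correspond. Since $\wt b^{\wt G}=\wt B$, a defect group of
$\wt b$ has the form $D^g$ with $g\in\wt G$. It contains $R$ as an abelian normal
subgroup, so $R=R^g$ and $g\in\wt M$ by Lemma~\ref{norm}.

(c) Here $P=1$, so all $w_\Gamma<\ell$. Then every label in $\wt B$ satisfies the
conditions in (a). Finally $\theta_{\xi u}$ is trivial on $Z_f$ if and only if $u=1$.
\end{proof}

\subsection{Restriction to $G$}
Let $B$ be the $\wt G$-orbit of blocks of $G$ covered by $\wt B$. Let $\wt X$ be one of
$\wt G$, $\wt M$ and $\wt N=\NN_{\wt G}(D)$, and put $X=\wt X\cap G$. By
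Lemma~\ref{norm}, $\wt X/X\cong U$. So the restriction of $\wt\psi\in\Irr(\wt X)$ to $X$
is a sum of $|\Lambda_{\wt\psi}|$ distinct irreducible characters, all of the same height
as $\wt\psi$. The irreducible characters of $\wt X$ over any one of them form the
$\Lambda$-orbit of $\wt\psi$.

\begin{lm}\label{down}
Let $\wt X\in\{\wt M,\wt N\}$. Let $b$ be the set of blocks of $X$ covered by the Brauer
correspondent $\wt b_X$ of $\wt B$ in $\wt X$. All blocks in $B$ and $b$ have defect group
$D$, and the Brauer correspondence is a bijection $b\to B$.
\end{lm}

\begin{proof}
The first claim holds because $\ell\nmid|U|$ and $\wt G=G\,\CC_{\wt G}(D)$. Write
$\wt X=\NN_{\wt G}(S)$ with $S\in\{R,D\}$, and let $1_B$ be the sum of the idempotents of
the blocks in $B$. For $b_0\in b$ we have
\[\omega_{b_0}(\Br_S(1_B))=\omega_{\wt b_X}(\Br_S(1_B))=\omega_{\wt B}(1_B)=1,\]
so $b_0^G\in B$. The map $b\to B$ is injective by Brauer's first main theorem. It is
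surjective because it is $\wt X$-equivariant.
\end{proof}

\begin{thm}[{\cite[Theorem C]{Ge}, \cite[\S6]{KT}; see also \cite{De}}]\label{unitri}
Let $\mathcal E\subseteq\Irr(G)$ be the set of constituents of those $\chi_\mu$ for which
$\mu$ is supported on orbits of $\ell'$-elements. For $\ell\nmid q(q-\epsilon)$, the rows
of the decomposition matrix of $G$ indexed by $\mathcal E$ form a square matrix, which is
unitriangular in a suitable ordering.
\end{thm}

\section{Proofs of Theorems \ref{A} and \ref{C}}\label{main}

All assertions are trivial for blocks of defect zero. So let $B_0$ be a block of $G$ of
positive defect and $\wt B$ a block of $\wt G$ covering it. We use the realization of
$\wt G$ and the notation attached to $\wt B$ in Section~\ref{blocks}. Let $b$ be the orbit
of blocks of $M$ from Lemma~\ref{down}. By Proposition~\ref{bij}, $\wt\Omega$ restricts to
a bijection
\begin{equation}\label{XY}
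\wt\Omega\colon\ \Irr(\wt G\mid\Irr_0(B))=\bigcup_{\lambda\in\Lambda}\Irr_0(\lambda\wt B)
\ \longrightarrow\ \bigcup_{\lambda\in\Lambda}\Irr_0(\lambda\wt b)=\Irr(\wt M\mid\Irr_0(b)),
\end{equation}
which is equivariant for $H_B=\Lambda\rtimes E_B$.

\begin{proof}[Proof of Theorem~\ref{A}(a)]
Let $\UU\le\C^\times$ be the group of $|U|$-th roots of unity. By \eqref{act}, $H$
stabilizes the subgroup $\UU\times\wt G$ of $(\C\wt G)^\times$. Form the finite groups
\[\wh G=(\UU\times\wt G)\rtimes H_B,\qquad
\wh M=\NN_{\wh G}(R)=(\UU\times\wt M)\rtimes H_B.\]
Then $G\trianglelefteq\wh G$, and $\UU\Lambda$ centralizes $G$. The group $\wh G$ induces
exactly $\Aut(G)_B$ on $G$, by \cite[2.5.1]{GLS}. Since $R$ is characteristic in $D$ and is
not normal in $G$, the group $M=\NN_G(R)$ is proper, contains $\NN_G(D)$, and is
$\Aut(G)_D$-stable. Also every element of $\Aut(G)_{B_0,D}$ is induced by $\wh M$.

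Fix $\wt\chi$ in the left side of \eqref{XY}, and put $\wt\psi=\wt\Omega(\wt\chi)$. Let
$T\le H_B$ be their common stabilizer and $T_0=T\cap\Lambda$.

\smallskip\noindent\emph{Step 1: $T$ is abelian.}
The group $\wt G/G\ZZ(\wt G)\cong U/U^n$ embeds in the abelian group $\Out(G)_B$, so $E_B$
acts trivially on it. Write the cyclic group $\Lambda$ additively. Then each $\sigma\in E_B$
acts on $\Lambda$ as multiplication by $1+nu$ for some integer $u$. Let $\zeta\in\Lambda$ be
the character of $\ZZ(\wt G)=U$ below $\wt\chi$. If $(\lambda,\sigma)\in T$, then
$n\lambda+(1+nu)\zeta=\zeta$, that is, $n\lambda=-nu\zeta$. For a second element
$(\lambda',\sigma')\in T$, the two products in $H$ differ by
\[(\lambda+\sigma\lambda')-(\lambda'+\sigma'\lambda)=nu\lambda'-nu'\lambda
=-nuu'\zeta+nuu'\zeta=0.\]

\smallskip\noindent\emph{Step 2: choosing constituents.}
By Theorem~\ref{B}, modules $V$ and $W$ affording $\wt\chi$ and $\wt\psi$ become modules for
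$\UU\wt GT$ and $\UU\wt MT$, with $\UU$ acting by scalars. Decompose $V=\bigoplus V_\alpha$
into eigenspaces for the characters $\alpha\in\Irr(T_0)$. Each $V_\alpha$ is $G$-stable. By
\eqref{act}, $g\in\wt G$ maps $V_\alpha$ onto $V_{\alpha'}$, where
$\alpha'(\lambda)=\lambda(\det g)^{-1}\alpha(\lambda)$. So all $|T_0|$ eigenspaces are
non-zero, and they are the $|T_0|$ simple $G$-constituents of $V$. Likewise the $W_\alpha$
are the simple $M$-constituents of $W$.

Let $\chi$ be the character of $G$ on $V_1=V^{T_0}$. By Lemma~\ref{down}, some $W_\alpha$
affords a character $\psi$ of $M$ with $\bl(\psi)^G=\bl(\chi)$. By Step~1, $\alpha$ extends to
a linear character of $T$. Multiplying the action of $T$ on $W$ by its inverse, we may assume
that $\psi$ is afforded by $W_1$.

\smallskip\noindent\emph{Step 3: the bijection.}
Put $\wt G_0=\bigcap_{\lambda\in T_0}\ker(\lambda\circ\det)$ and $A_1=\UU\wt G_0T$. By Step~2,
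$A_1$ is the stabilizer of $V_1$, and hence of $\chi$, in $\UU\wt GT$. In the same way
$A_1\cap\wh M=\NN_{A_1}(R)$ is the stabilizer of $W_1$ and of $\psi$ in $\UU\wt MT$. An element
of $\wh G$ fixing $\chi$ preserves the $\Lambda$-orbit of $\wt\chi$, so it lies in
$\UU\wt GT\Lambda$. The analogous statement holds for $\psi$. Thus
\[\wh G_\chi=A_1\Lambda,\qquad\wh M_\chi=\NN_{A_1}(R)\Lambda=\wh M_\psi.\]
Let $\wt\chi$ run through representatives of the $H_B$-orbits in \eqref{XY}. Then $\chi$ and
$\psi$ run through representatives of the $\wh M$-orbits on $\Irr_0(B)$ and $\Irr_0(b)$. Hence
$\chi\mapsto\psi$ extends to an $\wh M$-equivariant bijection
$\Omega\colon\Irr_0(B)\to\Irr_0(b)$. It respects Brauer correspondence and central characters.
Its restriction to $\Irr_0(B_0)$ is the bijection required in Definition~\ref{AM}.

\smallskip\noindent\emph{Step 4: conditions} (i)--(iv).
The spaces $V_1$ and $W_1$ afford extensions $\wh\chi$ of $\chi$ to $A_1$ and $\wh\psi$ of
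$\psi$ to $\NN_{A_1}(R)$. The group $K=\CC_{A_1}(G)$ acts on them through linear characters
$\vartheta$ and $\vartheta'$. These agree on $\UU\ZZ(\wt G)T_0$, which is the kernel of the
projection $K\to E$. As $E$ is abelian, we can multiply $\wh\psi$ by a linear character of $E$
to achieve $\vartheta=\vartheta'$.

Put $A=A_1/\ker\vartheta$. The image of $G$ in $A$ is $\ol G$, and $K/\ker\vartheta$ is central.
Since $G$ is perfect, an automorphism of $G$ that is trivial on $\ol G$ is trivial. So
$\CC_A(\ol G)=K/\ker\vartheta=\ZZ(A)$, and $A/\ZZ(A)\cong\Aut(G)_\chi$ by Step~3. As $\ZZ(G)$ is
an $\ell'$-group, $\NN_{A_1}(R)$ maps onto $\NN_A(\ol R)$, and the relation
$\bl(\psi)^G=\bl(\chi)$ passes to $\ol G$. For $\ol G\le J\le A$, the Frattini argument gives
$J=\ol G\NN_J(\ol D)$, and hence $\NN_J(\ol R)=\ol M\NN_J(\ol D)$. This proves (i)--(iii).

Finally $A/\ol G\ZZ(A)\le\Out(G)_B$ is abelian. Lemma~\ref{twist} therefore yields (iv), without
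affecting (i)--(iii). Conjugation by $\wh M$, which preserves $R$ and $M$, transfers the
conditions to all characters in $\Irr_0(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(b)]
Here $R=D$, so $M=\NN_G(D)$. The bijection $\Omega$ sends constituents of $\wt\chi$ to
constituents of $\wt\Omega(\wt\chi)$. By Proposition~\ref{bij}(c),
$\Omega^{-1}(\mathcal W)=\mathcal E\cap\Irr(B_0)$. Apply Theorem~\ref{unitri} and
Lemma~\ref{BAW}.
\end{proof}

The remaining proofs need only equivariance under $\Lambda$, and no assumption on $\Out(G)$.

\begin{proof}[Proof of Theorem~\ref{C}(b)]
The bijection \eqref{XY} preserves $\Lambda$-orbits and their stabilizers, and hence numbers of
constituents. By Proposition~\ref{bij}(c), $|\mathcal E\cap\Irr(B)|$ equals the number of
characters in $\Irr(b)$ that are trivial on $D$. Divide by $|B|=|b|$, using Lemma~\ref{down}.
Theorem~\ref{unitri} then gives $|\IBr(B_0)|=|\mathcal E\cap\Irr(B_0)|=|\mathcal W|$.
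\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Let $\wt b_N$ be the Brauer correspondent of $\wt B$ in $\wt N$. By the counting argument just
used, it suffices to find a $\Lambda$-equivariant bijection between the height zero characters
in the $\Lambda$-orbits of $\wt B$ and $\wt b_N$. We follow Michler and Olsson \cite{MO}, keeping
track of $\Lambda$. Let $w_\Gamma=\sum_\beta t_{\Gamma,\beta}\ell^\beta$ be the $\ell$-adic
expansion. We show that both $\Irr_0(\wt B)$ and $\Irr_0(\wt b_N)$ are labelled by $\kappa$
together with a family of maps
\begin{equation}\label{tower}
\pi_{\Gamma,\beta}\colon\cI_\Gamma\times\{1,\dots,\ell^\beta\}\to\{\text{partitions}\}
\quad\text{of total size }t_{\Gamma,\beta},
\end{equation}
with $\Lambda$ acting on the labels through $\mathcal F$ and $\cI$.

\smallskip\noindent\emph{The block $\wt B$.}
Iterating $\ell$-cores and $\ell$-quotients identifies a partition $\alpha$ with an arbitrary
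finitely supported family of $\ell$-cores $\alpha_{\beta,j}$, where $\beta\ge0$ and
$1\le j\le\ell^\beta$. One has \cite{Ma,Ol}
\[|\alpha|=\sum\ell^\beta|\alpha_{\beta,j}|,\qquad
(\ell-1)\,\nu(\hk\alpha)=|\alpha|-\sum|\alpha_{\beta,j}|.\]
Apply this to each $\pi(x)$, and recall
$(\ell-1)\nu(w_\Gamma!)=w_\Gamma-\sum_\beta t_{\Gamma,\beta}$. The condition in
Proposition~\ref{bij}(a) then says that the cores on level $\beta$ have total size
$t_{\Gamma,\beta}$. Every partition of size less than $\ell$ is an $\ell$-core, so we obtain
\eqref{tower}.

\smallskip\noindent\emph{The group $\wt N$.}
Let $P_\beta$ be a Sylow $\ell$-subgroup of $\Sym_{\ell^\beta}$ and $Y_\beta$ its normalizer. The
group $\ol Y_\beta=Y_\beta/[P_\beta,P_\beta]\cong(C_\ell\rtimes C_{\ell-1})^\beta$ has $\ell^\beta$
irreducible characters \cite{Ol}. Take $P=\prod P_\beta^{t_{\Gamma,\beta}}$, and put
$t_{f,\beta}=\sum_{f_\Gamma=f}t_{\Gamma,\beta}$. By Lemma~\ref{norm}, $\wt N/R$ is the normalizer
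of $P$ in $\wt M/R$. Hence
\[\wt N=\GL_{n_0}(Q)\times\prod_{f,\beta}N_{f,\beta}\wr\Sym_{t_{f,\beta}},\qquad
N_{f,\beta}=Z_f^{\ell^\beta}\rtimes(X_f^\circ\times Y_\beta).\]
Here $X_f^\circ$ is embedded diagonally. We embed $y\in Y_\beta$ as $\sgn(y)$ times its block
permutation matrix, so that $\det y=1$. Multiplying the coordinates of $Z_f^{\ell^\beta}$ defines
an epimorphism
\[N_{f,\beta}\longrightarrow X_f\times\ol Y_\beta,\]
whose kernel is the derived subgroup of $Z_f\wr P_\beta$. An element with image $(g,\ol y)$ has
determinant $(\det g)^{\ell^\beta}$. So $\lambda\in\Lambda$ acts on the inflated characters as
$\lambda^{\ell^\beta}$ acts on $\Irr(X_f)$. Let $x\mapsto x^{[\beta]}$ be the permutation of $\cI$
induced by the automorphism of $\Theta$ that raises $\ell'$-parts to the power $\ell^\beta$ and
fixes $\ell$-parts. Then, for $\upsilon\in\Irr(\ol Y_\beta)$,
\begin{equation}\label{eqv}
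\lambda(\phi_{x^{[\beta]}}\otimes\upsilon)=\phi_{(\lambda x)^{[\beta]}}\otimes\upsilon .
\end{equation}

\smallskip\noindent\emph{The block $\wt b_N$.}
The group $\CC_{\wt G}(D)=\CC_{\wt L}(P)$ is the product of $\GL_{n_0}(Q)$ with one diagonal copy
of $L_f$ for each $P$-orbit of factors. On an orbit of length $\ell^\beta$, the map $\Br_D$ sends
the $\ell^\beta$-th tensor power of an element of $kL_f$ to the element whose coefficients are the
$\ell^\beta$-th powers of the original ones. By the character formula for Deligne--Lusztig
characters, this takes the block idempotent of $\theta_\xi$ to that of $\theta_{\xi^{\ell^\beta}}$.
Hence $\Br_D(1_c)$ is the idempotent of the block $c_D$ containing
\[\chi_\kappa\otimes\bigotimes_{\Gamma,\beta}
\bigl(\theta_{\xi_\Gamma^{\ell^\beta}}\bigr)^{\otimes t_{\Gamma,\beta}}.\]
The Brauer pair $(D,c_D)$ contains $(R,c)$, so it belongs to $\wt B$. Thus $\wt b_N$ is the unique
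block of $\wt N$ covering $c_D$.

In a block with normal defect group $D$, the height zero characters are those trivial on $[D,D]$,
by \cite{Re}. The irreducible characters of $X_f\times\ol Y_\beta$ whose inflations lie over the
block of $\theta_{\xi_\Gamma^{\ell^\beta}}$ are the $\phi_{x^{[\beta]}}\otimes\upsilon$ with
$x\in\cI_\Gamma$. Apply Lemma~\ref{sign} to the groups $N_{f,\beta}$ and use \eqref{Vpi}. This
labels $\Irr_0(\wt b_N)$ by the families \eqref{tower}. The same description holds for each
$\lambda\wt B$, and the labels are $\Lambda$-equivariant by \eqref{eqv} and Lemma~\ref{wr}.
\end{proof}

\end{document}
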